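# Only finitely many Landau levels survive a δ-interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We perturb the Landau Hamiltonian by a nonzero δ-interaction on a Jordan curve, whose strength either has constant sign or vanishes on some arc. We prove that the total multiplicity of all Landau levels, as eigenvalues of the perturbed operator, is finite. We also determine the kernels of the associated sign-definite Berezin–Toeplitz operators for every curve and every level. This answers a question of Behrndt, Holzmann, Lotoreichik and Raikov and strengthens their main theorem. The proof shows that every nodal curve of a Landau eigenfunction is a circle, and that a given circle is nodal for only finitely many levels.

## 1. Introduction

Let $b>0$, $A=\frac b2(-x_2,x_1)$, and $H_0=(-i\nabla-A)^2$ in $L^2(\mathbb R^2)$, with form domain $H^1_A$. Its eigenvalues are the Landau levels $\Lambda_q=b(2q+1)$, $q\ge0$. Denote the eigenspaces by $\mathcal L_q$ and the orthogonal projections onto them by $P_q$. We identify $\mathbb R^2$ with $\mathbb C$.

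Throughout, $\Gamma$ is a regular $C^{1,1}$ Jordan curve and $0\neq\upsilon\in L^p(\Gamma;\mathbb R)$ with $p>1$. The trace $\tau:H^1_A\to L^r(\Gamma)$ is bounded for all $r<\infty$. The operator $H_\upsilon=H_0+\upsilon\delta_\Gamma$ is defined by the closed semibounded form
$$\int_{\mathbb R^2}|(-i\nabla-A)u|^2dx+\int_\Gamma\upsilon|\tau u|^2ds,\qquad u\in H^1_A;$$
see [1, Appendix A]. Put
$$\mathcal K_q(\upsilon)=\ker(H_\upsilon-\Lambda_q),\qquad \mathcal N_q(\upsilon)=\{u\in\mathcal L_q: u=0\text{ on }\operatorname{supp}\upsilon\},$$
where $\operatorname{supp}\upsilon$ is the essential support. If $\upsilon$ has constant sign, $\mathcal N_q(\upsilon)$ is the kernel of the Berezin–Toeplitz operator $T_q(\upsilon\delta_\Gamma)=(\tau P_q)^*\upsilon(\tau P_q)$ on $\mathcal L_q$. With $L_q^{(\alpha)}$ denoting the Laguerre polynomials, set
$$m_q(t)=\#\{k\in\mathbb Z_{\ge0}:L_q^{(k-q)}(t)=0\},\qquad t>0.$$

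### Previous results

The strongest results I know of are those of Behrndt, Holzmann, Lotoreichik and Raikov [1]. For $\upsilon$ of constant sign they prove the following.

* For each $q$, $\mathcal N_q(\upsilon)$ is a subspace of finite codimension in $\mathcal K_q(\upsilon)$. The spaces coincide if $\|\upsilon\|_{L^p}$ is below a threshold. Their threshold decreases with $q$, and their lower bound for it is of order $q^{-2}$ [1, Theorem 3.1].
* $\mathcal N_0(\upsilon)=\{0\}$. If $\upsilon$ is bounded away from zero, then $\dim\mathcal N_q(\upsilon)<\infty$, by [2, Lemma 3.7].
* If $\operatorname{supp}\upsilon$ is a circle of radius $r$, then $\dim\mathcal N_q(\upsilon)=m_q(br^2/2)\le q$.

They leave open whether $\dim\mathcal N_q(\upsilon)$ can be estimated further for $q\ge1$ and general curves. The analogous problem for bounded potentials was studied by Klopp and Raikov [3]. They showed in particular that a compactly supported sign-changing potential can leave a Landau level with infinite multiplicity.

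### New results

**Theorem 1.** *Suppose that $\upsilon$ has constant sign or that $\operatorname{supp}\upsilon\ne\Gamma$. Then*
$$\sum_{q=0}^\infty\dim\ker(H_\upsilon-\Lambda_q)<\infty. \tag{1}$$
*Moreover:*

*(a) If $\operatorname{supp}\upsilon\neq\Gamma$, then $\mathcal K_q(\upsilon)=\mathcal N_q(\upsilon)$ for all $q$, whatever the sign and size of $\upsilon$.*

*(b) Let $\gamma=\min\{\frac14,\frac12-\frac1{2p}\}$. There is $c_0=c_0(\Gamma,b,p)>0$ such that $\mathcal K_q(\upsilon)=\mathcal N_q(\upsilon)$ whenever $\upsilon$ has constant sign and*
$$\|\upsilon\|_{L^p}<c_0\frac{(1+q)^\gamma}{\log(2+q)}.$$

*(c) If $\upsilon$ has constant sign, then for every $\alpha$ outside a locally finite subset of $\mathbb R$ we have $\mathcal K_q(\alpha\upsilon)=\mathcal N_q(\upsilon)$ for all $q$ simultaneously.*

Thus every level has finite multiplicity, and all but finitely many levels cease to be eigenvalues. The coupling threshold in (b) tends to infinity with $q$.

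The next theorem and its corollary answer the question left open in [1].

**Theorem 2.** *Let $0\ne u\in\mathcal L_q$. The non-isolated zeros of $u$ form a union of at most $q$ concentric circles.*

**Corollary 3.** *If the set $R_c=\{|z-c|:z\in\operatorname{supp}\upsilon\}$ is infinite for every $c\in\mathbb C$, then $\mathcal N_q(\upsilon)=\{0\}$ for all $q$. If $R_c$ is finite for some $c$, then*
$$\dim\mathcal N_q(\upsilon)=\#\{k\in\mathbb Z_{\ge0}: L_q^{(k-q)}(br^2/2)=0\text{ for all }r\in R_c\}.$$

The first alternative holds, for example, whenever $\operatorname{supp}\upsilon$ contains an arc that is not part of a circle. Then no Landau level is an eigenvalue in the situations (a) and (c). The same is true for sufficiently small $\upsilon$ of constant sign.

For circles we prove the following. Here $\operatorname{Tr}t$ is the sum of the conjugates of an algebraic number $t$.

**Theorem 4.** *Let $t>0$.*

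*(a) $\sum_q m_q(t)<\infty$, and the sum is zero unless $t$ is an algebraic integer.*

*(b) If $t$ is an algebraic integer and $\ell$ is a prime not dividing $\operatorname{Tr}t$, then $m_q(t)$ is at most the remainder of $q$ modulo $\ell$.*

*(c) $m_q(t)\le C\log(2+q+t)$, with an absolute constant $C$.*

Two special cases of (a) follow from earlier work. For a fixed value of $k-q$, finiteness follows from the irreducibility theorem of Filaseta and Lam [4]. When $t$ is a zero of some $L_n^{(0)}$, it follows from the divisibility theorem of Abreu, Chabaud, Dias and Prata [5], combined with Schur's irreducibility theorem [6].

Section 6 shows that neither the size condition nor the sign condition can be removed from Theorem 1(b). I do not determine whether (1) holds for sign-changing $\upsilon$ with full support.

## 2. Preliminaries

By the dilation $x\mapsto\sqrt{b/2}\,x$ we may assume **$b=2$** from now on.

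Let $\mathcal F$ be the space of entire functions $g$ with $\int|g|^2e^{-|z|^2}dx<\infty$. We use two standard facts (see [1, Section 4] and [7]). First,
$$g\longmapsto u=e^{-|z|^2/2}(\bar z-\partial_z)^qg \tag{2}$$
is a linear bijection of $\mathcal F$ onto $\mathcal L_q$. Second, the integral kernel of $P_q$ satisfies
$$|P_q(z,z')|=\pi^{-1}\,\big|L_q^{(0)}(|z-z'|^2)\big|\,e^{-|z-z'|^2/2}. \tag{3}$$
If $u=P_qu$, then (3) bounds $|u|$ by a convolution of two $L^2$ functions. Hence
$$u(z)\to0\quad\text{as }z\to\infty,\qquad u\in\mathcal L_q. \tag{4}$$

Write $(x)_j=x(x-1)\cdots(x-j+1)$. The Charlier polynomials
$$\mathsf C_q(x,y)=\sum_{j=0}^q\binom qj(x)_j(-y)^{q-j}\in\mathbb Z[x,y]$$
are monic of degree $q$ in $x$, and $\mathsf C_q(k,t)=q!\,L_q^{(k-q)}(t)$.

The following is essentially the computation for circles in [1].

**Lemma 5.** *Let $u,g$ be related by (2), let $c\in\mathbb C$ and $t>0$, and write $g=e^{\bar cz}\sum_{k\ge0}g_k(z-c)^k$. The following are equivalent:*

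1. *$u$ has infinitely many zeros on the circle $|z-c|^2=t$;*
2. *$u$ vanishes on this circle;*
3. *$g_k\mathsf C_q(k,t)=0$ for all $k$.*

*Proof.* The first two conditions are equivalent by real analyticity. Termwise differentiation gives
$$(\bar z-\partial_z)^qg=(-1)^qe^{\bar cz}\sum_kg_k\,\mathsf C_q(k,|z-c|^2)\,(z-c)^{k-q}.$$
On the circle the sum is a uniformly convergent Fourier series with distinct frequencies. ∎

## 3. Nodal curves are circles

Theorem 2 is clear for $q=0$. Fix $q\ge1$, and let $0\ne g\in\mathcal F$ correspond to $u$. Define entire functions on $\mathbb C^2$ by
$$F_j(z,w)=(w-\partial_z)^jg(z)=\sum_{l=0}^j\binom jl(-1)^lg^{(l)}(z)\,w^{j-l},\qquad F=F_q.$$
Then $u_j(z):=e^{-|z|^2/2}F_j(z,\bar z)$ belongs to $\mathcal L_j$, and $u_q=u$. We have
$$\partial_zF_j=wF_j-F_{j+1},\qquad\partial_wF_j=jF_{j-1}, \tag{5}$$
$$F_j(z,w)=\sum_{l=0}^j\binom jl(w-\bar z)^{j-l}F_l(z,\bar z). \tag{6}$$

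Let $B$ be the $q\times q$ matrix acting on $y=(y_0,\dots,y_{q-1})$ by $(By)_j=\sqrt{j+1}\,y_{j+1}$, where $y_q=0$. Then $(B^*y)_j=\sqrt j\,y_{j-1}$ and $\|B\|=\sqrt{q-1}$.

The next lemma restricts how the complex zero set of $F$ can go to infinity.

**Lemma 6.** *There is no $C^1$ path $(z(s),w(s))$, $s\ge s_0$, in $\{F=0\}$ such that $z(s)\to\infty$ and $\eta=w-\bar z$ satisfies*
$$\operatorname{Re}(\eta\dot z)\ge2q|\dot\eta|\qquad\text{for all }s\ge s_0. \tag{7}$$

*Proof.* Suppose there is such a path. Put $y_j(s)=F_j(z(s),w(s))/\sqrt{j!}$ for $0\le j<q$. Since $F_q=0$ on the path, (5) gives the linear system
$$\dot y=(w\dot z-\dot zB+\dot wB^*)\,y .$$
The zeros of $g$ are isolated, so $y_0=g(z(s))$ is not identically zero. By uniqueness for linear systems, $y$ never vanishes.

We have $\operatorname{Re}\langle\dot zBy,y\rangle=\operatorname{Re}\langle\dot{\bar z}B^*y,y\rangle$. Therefore
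$$\frac d{ds}\log\big(|y|e^{-|z|^2/2}\big)=\operatorname{Re}(\eta\dot z)+\frac{\operatorname{Re}\langle\dot\eta B^*y,y\rangle}{|y|^2}\ge\operatorname{Re}(\eta\dot z)-q|\dot\eta|.$$
By (7), the positive, locally Lipschitz function
$$M(s)=|y|\,e^{-|z|^2/2}(1+|\eta|)^{-q}$$
is nondecreasing. But (6) and (4) give $M(s)\le C\sum_{j<q}|u_j(z(s))|\to0$, a contradiction. ∎

### Proof of Theorem 2

Let $z_n\to z_*\in\mathbb C$ be distinct zeros of $u$. Write $\sigma(z,w)=(\bar w,\bar z)$.

**Step 1. There is an irreducible algebraic curve $X\subset\{F=0\}$, with $\sigma X=X$, containing infinitely many of the points $(z_n,\bar z_n)$.**

Algebraicity statements of this kind go back to Balk's work on polyanalytic functions [8]; compare also Davis's treatment of meromorphic Schwarz functions [9]. We give a proof.

The function $F^\dagger(z,w)=\overline{F(\bar w,\bar z)}$ is entire. The proper analytic subset $\{F=F^\dagger=0\}$ of $\mathbb C^2$ contains all the points $(z_n,\bar z_n)$. Its irreducible components form a locally finite family, so one of them, $X$, contains infinitely many of these points. Then $X$ is one-dimensional. Its normalization $\widetilde X$ is a connected Riemann surface on which $z$ and $w$ are nonconstant holomorphic functions.

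As a polynomial in $w$, $F$ has leading coefficient $g(z)$. Hence $z:\widetilde X\to\mathbb C$ is proper over the connected set $U=\{g\ne0\}$, and is a finite branched covering there.

As a polynomial in $z$, $F^\dagger$ has leading coefficient $\overline{g(\bar w)}$. Choose a closed disc $|w-w_0|\le\varepsilon$ on which this coefficient does not vanish. The part of $\widetilde X$ where $|w-w_0|\le\varepsilon$ is then compact. So $1/(w-w_0)$ has finitely many poles on $\widetilde X$ and is bounded outside a compact set.

Choose a polynomial $Q\neq0$ such that $h=Q(z)/(w-w_0)$ is holomorphic on $\widetilde X$. Then $|h|\le C(1+|z|)^{\deg Q}$. The elementary symmetric functions of the values of $h$ on the fibres of $z$ are holomorphic and polynomially bounded on $U$. By the removable singularity theorem and Liouville's theorem, they are polynomials.

Thus $h$ satisfies a monic equation over $\mathbb C[z]$. Clearing denominators gives a nonzero polynomial in $(z,w)$ that vanishes on $X$. So $X$ is an irreducible algebraic curve. The irreducible curves $X$ and $\sigma X$ have infinitely many common points, so they coincide.

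Let $\widehat X$ be the compact Riemann surface of $X$. The functions $z,w$ are meromorphic on it, and $\sigma$ lifts to an antiholomorphic involution with $z\circ\sigma=\bar w$ and $w\circ\sigma=\bar z$.

**Step 2. The functions $z$ and $w$ have no common pole on $\widehat X$.**

Suppose $\xi$ is a common pole. Replacing it by $\sigma\xi$ if necessary, we may assume that $\kappa=\lim_\xi|w/z|\in[1,\infty]$. Let $m\le n$ be the orders of the poles of $z$ and $w$ at $\xi$. We use local coordinates $\zeta$ with $\zeta(\xi)=\infty$.

*Case $\kappa>1$.* Choose $\zeta$ with $z=\zeta^m$. Then $w=a\zeta^n(1+O(1/\zeta))$ with $a\ne0$, and $|a|>1$ if $n=m$. Take the path $\zeta=se^{i\theta}$, $s\to+\infty$, where $ae^{i(m+n)\theta}=|a|$. Along it
$$\operatorname{Re}(\eta\dot z)=m|a|s^{m+n-1}(1+o(1))-ms^{2m-1}\ge c_1s^{m+n-1}$$
for large $s$, with $c_1>0$. Also $|\dot\eta|=O(s^{n-1})$. So (7) holds for large $s$, contradicting Lemma 6.

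*Case $\kappa=1$.* Here $n=m$. Choose $\omega$ with $|\omega|=1$ such that $Z=\bar\omega z$ and $W=\omega w$ satisfy $W/Z\to1$ at $\xi$. Choose $\zeta$ with $Z+W=2\zeta^m$, and take the path $\zeta=s\to+\infty$. It has the following property:

(∗) $Z(s)$ and $W(s)$ are convergent Laurent series at $s=\infty$ with leading term $s^m$, and $Z+W=2s^m$.

Consequently
$$\rho(s):=\omega\eta=W-\bar Z=2s^m-2\operatorname{Re}Z$$
is a convergent Laurent series with real coefficients.

Applying $\sigma$ to the path replaces $(Z,W)$ by $(\bar W,\bar Z)$. The new path lies in $X$, satisfies (∗), and has $-\rho$ in place of $\rho$. We may therefore assume that $\rho$ either vanishes identically or has positive leading coefficient. In both cases, for large $s$,
$$\operatorname{Re}(\eta\dot z)=\rho\operatorname{Re}\dot Z\ge\tfrac12\rho,\qquad|\dot\eta|=|\dot\rho|\le C\rho/s .$$
Again (7) holds for large $s$, contradicting Lemma 6.

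**Step 3. If $\xi$ is a pole of $z$ and $\beta=w(\xi)$, then $z(w-\beta)$ is bounded near $\xi$, and $e^{-\beta z}g(z)$ is a polynomial.**

By Step 2, $\beta$ is finite. The point $\sigma\xi$ is a pole of $w$ at which $z=c:=\bar\beta$. Near $\sigma\xi$, the equation $F=0$ can be written as
$$\sum_{j=0}^q\binom qj(-1)^j\,\frac{(z-c)^jg^{(j)}(z)}{g(z)}\,\big((z-c)w\big)^{q-j}=0 .$$
This is a monic equation for $(z-c)w$. Its coefficients are bounded near $z=c$, whatever the order of vanishing of $g$ at $c$. So $(z-c)w$ is bounded near $\sigma\xi$. Applying $\sigma$, we find that $z(w-\beta)$ is bounded near $\xi$.

The function $z$ maps a neighbourhood of $\xi$ onto a neighbourhood of $\infty$. Hence for every sufficiently large $z\in\mathbb C$ there is $w$ with $F(z,w)=0$ and $|w-\beta|\le C/|z|$. Put $G=e^{-\beta z}g$. Since $F=e^{\beta z}(w-\beta-\partial_z)^qG$, we obtain
$$|z^qG^{(q)}(z)|\le C\sum_{j<q}|z^jG^{(j)}(z)|$$
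for all large $z$. The vector $Y=(z^jG^{(j)})_{0\le j<q}$ therefore satisfies $|Y'|\le C|Y|/|z|$. By Gronwall's inequality along rays, $G$ has polynomial growth. As $G$ is entire, it is a polynomial.

**Step 4. Conclusion.**

The nonconstant function $z$ has a pole on $\widehat X$. By Step 3, the value of $w$ at any such pole is $\beta=\lim_{z\to\infty}g'/g$. So $\beta$ and $c=\bar\beta$ depend only on $u$.

The meromorphic function $(z-c)(w-\bar c)$ is bounded near every pole of $z$. By the symmetry $\sigma$, it is also bounded near every pole of $w$. It is therefore holomorphic on the compact surface $\widehat X$, and equals a constant $t$.

Thus $|z_n-c|^2=t$ for infinitely many $n$. It follows that $t>0$ and $|z_*-c|^2=t$. By Lemma 5, $u$ vanishes on this whole circle.

We have shown that the non-isolated zeros form a union of circles centred at $c$. Fix $k$ with $g_k\ne0$ in Lemma 5. Every squared radius is a root of $\mathsf C_q(k,\cdot)$, which has degree $q$. So there are at most $q$ circles. ∎

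### Proof of Corollary 3

The set $\operatorname{supp}\upsilon$ is nonempty and has no isolated points. If $0\ne u\in\mathcal N_q(\upsilon)$, all its points are non-isolated zeros of $u$. Then some $R_c$ is finite, by Theorem 2.

Now suppose that $R_c$ is finite. Then $0\notin R_c$, and each circle $|z-c|=r$ with $r\in R_c$ contains infinitely many points of $\operatorname{supp}\upsilon$. By Lemma 5, $\mathcal N_q(\upsilon)$ corresponds under (2) to the span of those functions $e^{\bar cz}(z-c)^k\in\mathcal F$ for which $\mathsf C_q(k,r^2)=0$ for all $r\in R_c$. ∎

## 4. Proof of Theorem 4

We use two published results.

* **Schur [6].** Every $L_n^{(0)}$, $n\ge1$, is irreducible over $\mathbb Q$.
* **Tijdeman [10].** For every finite set $S$ of primes there is $C_S$ such that $n'-n>n/(\log n)^{C_S}$ whenever $3<n<n'$ are integers all of whose prime factors lie in $S$.

Let $\mathcal Z=\{(q,k)\in\mathbb Z_{\ge0}^2:\mathsf C_q(k,t)=0\}$, so that $\#\mathcal Z=\sum_qm_q(t)$. We may assume $\mathcal Z\ne\emptyset$. The identity
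$$(-t)^{-q}\,\mathsf C_q(k,t)=\sum_j\binom qj\binom kj\,j!\,(-t)^{-j}$$
shows that $\mathcal Z$ is symmetric under $q\leftrightarrow k$, and that $q,k\ge1$ on $\mathcal Z$.

**Size estimates.** If $k\ge q\ge1$, then $(-1)^q\mathsf C_q(k,y)=y^q-qk\,y^{q-1}+\cdots$ has integer coefficients. Its roots are positive, being the zeros of a Laguerre polynomial with nonnegative parameter. Hence $t$ is an algebraic integer, and by symmetry
$$1\le\operatorname{Tr}t\le qk\qquad\text{for all }(q,k)\in\mathcal Z. \tag{8}$$

The generating function $\sum_n\mathsf C_n(x,t)s^n/n!=e^{-ts}(1+s)^x$ gives the recurrence
$$\mathsf C_{n+1}=(x-n-t)\mathsf C_n-nt\,\mathsf C_{n-1}.$$
So $\mathsf C_q(\cdot,t)$ is the characteristic polynomial of the symmetric tridiagonal matrix with diagonal entries $j+t$ $(0\le j<q)$ and off-diagonal entries $\sqrt{jt}$ $(1\le j<q)$. This matrix is $(B+\sqrt t)^*(B+\sqrt t)$, with $B$ as in Section 3. Its eigenvalues are at most $(\sqrt q+\sqrt t)^2$. By symmetry,
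$$|\sqrt k-\sqrt q|\le\sqrt t\qquad\text{for all }(q,k)\in\mathcal Z. \tag{9}$$

**Proof of (b).** We need a congruence of the type studied by Carlitz [11]:
$$\mathsf C_{q+\ell}(x,y)\equiv(x^\ell-x-y^\ell)\,\mathsf C_q(x,y)\pmod\ell. \tag{10}$$
To prove it, let $E:\mathbb F_\ell[y][X]\to\mathbb F_\ell[y][x]$ be the $\mathbb F_\ell[y]$-linear map with $E(X^j)=(x)_j$. Then $\mathsf C_q=E((X-y)^q)$. Over $\mathbb F_\ell$ we have $(x)_{j+\ell}=(x)_j(x^\ell-x)$, so $E(X^\ell f)=(x^\ell-x)E(f)$ for every $f$. Applying $E$ to $(X-y)^{q+\ell}=(X^\ell-y^\ell)(X-y)^q$ gives (10).

Suppose $\ell\nmid\operatorname{Tr}t$. The minimal polynomial of $t$, reduced modulo $\ell$, then has a nonzero root $\vartheta\in\overline{\mathbb F}_\ell$. So there is a ring homomorphism $\mathbb Z[t]\to\overline{\mathbb F}_\ell$ with $t\mapsto\vartheta$.

Write $q=a\ell+s$ with $0\le s<\ell$. The monic polynomial
$$D(x)=\prod_{k:\,(q,k)\in\mathcal Z}(x-k)$$
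divides $\mathsf C_q(x,t)$ in $\mathbb Z[t][x]$. By (10), its reduction $\bar D$ divides
$$(x^\ell-x-\vartheta^\ell)^a\,\mathsf C_s(x,\vartheta).$$
All roots of $\bar D$ lie in $\mathbb F_\ell$, where $x^\ell-x-\vartheta^\ell$ takes the nonzero value $-\vartheta^\ell$. Hence $\bar D$ divides $\mathsf C_s(x,\vartheta)$, which is monic of degree $s$. Thus $m_q(t)=\deg\bar D\le s$.

**Proof of (a).** Let $S$ be the set of primes dividing $\operatorname{Tr}t$. It is finite by (8). If $(q,k)\in\mathcal Z$, then (b) shows that every prime factor of $q$ lies in $S$. By symmetry the same holds for $k$.

If $q\ne k$, let $n=\min(q,k)$ and $n'=\max(q,k)$. For $n>3$, Tijdeman's theorem and (9) give
$$n/(\log n)^{C_S}<n'-n\le2\sqrt{tn}+t .$$
So $n$ is bounded, and by (9) so is $n'$.

If $q=k$, then $L_q^{(0)}(t)=0$. By Schur's theorem, $q$ is the degree of $t$. Hence $\mathcal Z$ is finite.

**Proof of (c).** We may assume $m=m_q(t)\ge2$. By (b), every prime $\ell\le m$ divides $\operatorname{Tr}t$. Chebyshev's estimate, (8) and (9) give, with an absolute constant $c_2>0$,
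$$e^{c_2m}\le\prod_{\ell\le m,\ \ell\text{ prime}}\ell\le\operatorname{Tr}t\le q(\sqrt q+\sqrt t)^2 .$$
Taking logarithms proves (c). ∎

## 5. Proof of Theorem 1

Testing the equation for $u\in\mathcal K_q(\upsilon)$ against $\psi\in\mathcal L_j$ gives
$$(\Lambda_j-\Lambda_q)\langle u,\psi\rangle=-\int_\Gamma\upsilon\,\tau u\,\bar\psi\,ds. \tag{11}$$
If $\upsilon\tau u=0$, the weak eigenvalue equations for $H_\upsilon$ and $H_0$ coincide. Hence
$$\mathcal N_q(\upsilon)=\{u\in\mathcal K_q(\upsilon):\upsilon\tau u=0\text{ a.e.}\}. \tag{12}$$

### Interactions supported in an arc

**Lemma 7.** *If $\Sigma\subsetneq\Gamma$ is a closed subarc, then $\mathcal L_q|_\Sigma$ is dense in $C(\Sigma)$.*

*Proof.* Let $z_0$ be an endpoint of $\Sigma$. For $h\in C(\Sigma)$ put $(Ih)(z)=\int_{z_0}^zh(\zeta)\,d\zeta$, integrating along $\Sigma$, and
$$Vh=h+\sum_{j=1}^q\binom qj(-\bar z)^jI^jh .$$
In the arclength parameter, $|(V-1)h(s)|\le C\int_0^s|h|$. Hence $\|(V-1)^n\|\le(C|\Sigma|)^n/n!$, and $V$ is invertible on $C(\Sigma)$.

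By Walsh's theorem, a special case of Mergelyan's, the polynomials in $z$ are dense in the continuous functions on a Jordan arc. So their images under $V$ are dense too. If $h$ is a polynomial, then $g=I^qh$ is a polynomial and $Vh=(\partial_z-\bar z)^qg$. The lemma now follows from (2). ∎

*Proof of (a).* Choose such an arc $\Sigma\supset\operatorname{supp}\upsilon$, and let $u\in\mathcal K_q(\upsilon)$. By (11) with $j=q$, the finite measure $\overline{\upsilon\tau u}\,ds$ on $\Sigma$ annihilates $\mathcal L_q$. By Lemma 7 it is zero. By (12), $u\in\mathcal N_q(\upsilon)$. ∎

### Interactions of constant sign

Assume $\upsilon\ge0$. We treat $\alpha\upsilon$ for all real $\alpha\ne0$, which covers both signs. Define the bounded operators
$$J=\upsilon^{1/2}\tau:H^1_A\to L^2(\Gamma),\qquad J_j=JP_j:L^2(\mathbb R^2)\to L^2(\Gamma).$$

**Lemma 8.** *The operator $J_jJ_j^*$ is compact, and $\|J_jJ_j^*\|\le C\|\upsilon\|_{L^p}(1+j)^{-\gamma}$ with $C=C(\Gamma,p)$.*

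*Proof.* Its kernel is $\upsilon(z)^{1/2}P_j(z,z')\upsilon(z')^{1/2}$, which is square integrable on $\Gamma\times\Gamma$. This gives compactness.

By Hölder's inequality we may assume $p\le2$, so that $2\gamma=1-1/p$. The classical estimate [12, Theorem 7.6.4] states that, for $t$ in a fixed bounded subinterval of $(0,\infty)$ and all $j\ge 0$,
$$|L_j^{(0)}(t)|\le C\min\{1,((1+j)t)^{-1/4}\}.$$
Since $0<\gamma\le\frac14$, (3) gives
$$|P_j(z,z')|\le C(1+j)^{-\gamma}|z-z'|^{-2\gamma},\qquad z,z'\in\Gamma.$$
On $\Gamma$, the distance $|z-z'|$ is comparable to arclength distance. Define $r$ by $\frac1r=\frac12+\frac1{2p}$, so that $\frac2r+2\gamma=2$. The one-dimensional Hardy–Littlewood–Sobolev inequality and Hölder's inequality yield
$$\langle J_jJ_j^*f,f\rangle\le C(1+j)^{-\gamma}\|\upsilon^{1/2}f\|_{L^r}^2\le C(1+j)^{-\gamma}\|\upsilon\|_{L^p}\|f\|_{L^2}^2 .\qquad∎$$

By Lemma 8, the series
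$$S_q=\sum_{j\ne q}\frac{J_jJ_j^*}{\Lambda_j-\Lambda_q}$$
converges in norm to a compact self-adjoint operator on $L^2(\Gamma)$. Splitting the sum into the ranges $j\le q/2$, $q/2<j\le2q$ and $j>2q$, we find
$$\|S_q\|\le C\|\upsilon\|_{L^p}\sum_{j\neq q}\frac{(1+j)^{-\gamma}}{|j-q|}\le C'\|\upsilon\|_{L^p}\frac{\log(2+q)}{(1+q)^\gamma}. \tag{13}$$

Let $u\in\mathcal K_q(\alpha\upsilon)$ and $f=Ju$. Then (11) reads
$$(\Lambda_j-\Lambda_q)P_ju=-\alpha J_j^*f.$$
In particular $J_q^*f=0$. Since $u=\sum_jP_ju$ converges in $H^1_A$, we may apply $J$ termwise and obtain
$$f=J_qu-\alpha S_qf .$$
Let $\Pi_q$ be the orthogonal projection onto $\ker J_q^*=(\operatorname{ran}J_q)^\perp$. Applying $\Pi_q$ gives $f=-\alpha\Pi_qS_q\Pi_qf$. By (12), the kernel of $J$ on $\mathcal K_q(\alpha\upsilon)$ is $\mathcal N_q(\upsilon)$. Therefore
$$\dim\big(\mathcal K_q(\alpha\upsilon)/\mathcal N_q(\upsilon)\big)\le\dim\ker(1+\alpha\Pi_qS_q\Pi_q). \tag{14}$$

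*Proof of (b).* Take $\alpha=\pm1$ and $c_0=1/C'$. Then $\|S_q\|<1$ by (13), so the right side of (14) is zero. ∎

*Proof of (c).* By (13), $\|S_q\|\to0$. Hence $\mathbf S=\bigoplus_q\Pi_qS_q\Pi_q$ is compact on $\bigoplus_qL^2(\Gamma)$. Summing (14) gives
$$\sum_q\dim\big(\mathcal K_q(\alpha\upsilon)/\mathcal N_q(\upsilon)\big)\le\dim\ker(1+\alpha\mathbf S)<\infty. \tag{15}$$
The kernel is trivial unless $-1/\alpha$ is an eigenvalue of $\mathbf S$. These values of $\alpha$, together with $\alpha=0$, form a locally finite set. ∎

*Proof of (1).* By (a), or by (15) with $\alpha=\pm1$, the sum $\sum_q\dim(\mathcal K_q(\upsilon)/\mathcal N_q(\upsilon))$ is finite. By Corollary 3, either all the spaces $\mathcal N_q(\upsilon)$ are trivial, or there is one $t>0$ with $\dim\mathcal N_q(\upsilon)\le m_q(t)$ for all $q$. By Theorem 4(a), $\sum_q\dim\mathcal N_q(\upsilon)<\infty$. Adding the two sums proves (1). ∎

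## 6. Sharpness

We keep $b=2$.

**Theorem 2.** Exactly $q$ circles occur for $g=z^k$ with $k\ge q$. Square integrability cannot be replaced by boundedness. Indeed, if $h_q$ is the $q$-th Hermite function, then $e^{-ix_1x_2}h_q(\sqrt2\,x_1)$ is a bounded solution of $H_0u=\Lambda_qu$ that vanishes on $q$ lines.

In the two remaining examples, $\Gamma$ is the unit circle.

**The size condition in Theorem 1(b) is needed at every level.** Let $\upsilon=-\alpha$ be constant, and restrict $H_{-\alpha}$ to the functions of angular momentum $-q-1$. This reducing subspace is orthogonal to $\mathcal L_q$, and on it $H_0$ has the simple eigenvalues $\Lambda_j$, $j\ge q+1$. So the restriction of $H_{-\alpha}$ has compact resolvent.

Its lowest eigenvalue is concave in $\alpha$, hence continuous. It equals $\Lambda_{q+1}$ at $\alpha=0$ and tends to $-\infty$ as $\alpha\to+\infty$. It therefore equals $\Lambda_q$ for some $\alpha>0$, and then $\mathcal K_q(\upsilon)\ne\mathcal N_q(\upsilon)$.

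**The sign condition in Theorem 1(b) is needed.** We construct arbitrarily small continuous $\upsilon$ with $\mathcal K_1(\upsilon)\neq\mathcal N_1(\upsilon)$.

Since $\mathsf C_1(k,1)=k-1$, traces of elements of $\mathcal L_1$ contain only the frequencies $k-1$ with $k\in\mathcal I=\{0,2,3,\dots\}$. Some $\varphi\in\mathcal L_1$ has trace $e^{-i\theta}$. Put
$$Rf=\sum_{j\ne1}(\Lambda_j-\Lambda_1)^{-1}(\tau P_j)^*f .$$
Since $\tau H_0^{-1/2}$ is bounded, $R$ is bounded from $L^2(\Gamma)$ to $H^1_A$. The operator $\tau R$ is self-adjoint and commutes with rotations. So $N=e^{i\theta}\tau Re^{-i\theta}$ is a Fourier multiplier with bounded real symbol. It acts boundedly on the real Banach algebra of absolutely convergent Fourier series with real coefficients.

For $a\in\ell^1(\mathcal I;\mathbb R)$ let
$$v_a=2\cos\theta+a_0+2\sum_{k\ge2}a_k\cos k\theta.$$
Let $\Phi(\varepsilon,a)\in\ell^1(\mathcal I;\mathbb R)$ be the sequence of Fourier coefficients, with indices in $\mathcal I$, of the function $v_a(1+\varepsilon Nv_a)^{-1}1$. The map $\Phi$ is smooth near $(0,0)$, and $\Phi(0,a)=a$. By the implicit function theorem, for small $\varepsilon$ there is $a(\varepsilon)=O(\varepsilon)$ with $\Phi(\varepsilon,a(\varepsilon))=0$.

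For small $\varepsilon\ne0$ set
$$\upsilon=\varepsilon v_{a(\varepsilon)},\qquad h=(1+N\upsilon)^{-1}1,\qquad f=e^{-i\theta}\upsilon h,\qquad u=\varphi-Rf .$$
By construction $f\perp\tau\mathcal L_1$, so $(H_0-\Lambda_1)u=-f\delta_\Gamma$ weakly. Also
$$\tau u=e^{-i\theta}(1-N\upsilon h)=e^{-i\theta}h.$$
Thus $\upsilon\tau u=f$, and $f\neq0$ because $h$ is uniformly close to $1$. Hence $u\in\mathcal K_1(\upsilon)\setminus\mathcal N_1(\upsilon)$, while $\|\upsilon\|_\infty=O(\varepsilon)$.
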